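\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\hn}{\mathbb H^n}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Lower-Dimensional Horospheres]{Sharp $L^p$--$L^q$ Estimates and an Admissible Complex for Radon Transforms over Lower-Dimensional Horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $(p,q)$ for which the Radon transform over $d$-dimensional horospheres in $\hn$, $1\le d\le n-1$, maps $L^p$ to $L^q$, and all pairs for which it maps $L^p$ to $L^q_{\rm loc}$. We also invert the transform from an $n$-dimensional family of horospheres, on the largest class of functions for which it is locally integrable. These results sharpen the existence and inversion theorems of Bray and Rubin and solve their problem on overdeterminedness.
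\end{abstract}

\maketitle

\section{Introduction}

Let $\Xi_d$ be the manifold of $d$-dimensional horospheres in the real hyperbolic space $\hn$, $1\le d\le n-1$. Every $\xi\in\Xi_d$ is isometric to $\R^d$, and the \emph{$d$-horospherical transform} $\hat f(\xi)$ is the integral of $f$ over $\xi$. For $d=n-1$ this is the Gelfand--Graev transform \cite{GGV,Ru17}. Throughout the paper, $m=n-d$.

Bray and Rubin proved that $\hat f$ is finite almost everywhere for every $f\in L^p(\hn)$ precisely when $1\le p<2(n-1)/d$, and they reconstructed such $f$ from $\hat f$; see \cite[Proposition 3.8, Remark 3.9, Theorem 4.10]{BR}. Their existence theorem is qualitative. Their inversion formula uses $\hat f$ on all of $\Xi_d$, whose dimension is $m(d+2)-1$, and they asked for an $n$-dimensional subfamily that suffices \cite[Problem 2]{BR}. We strengthen both theorems.

The first part of the article determines the size of $\hat f$. Put $\kappa=d+2m/(m+1)$ and consider the following points of the $(1/p,1/q)$-plane:
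\be\label{vertices}
\begin{gathered}
O=(1,1),\qquad V_0=\frac{(d,d)}{n-1+d},\qquad U_0=\frac{(d,d)}{2(n-1)},\\
V_1=\frac{(d+1,1)}{n+1},\qquad V_2=\frac{d\,(\kappa,1)}{d+(n-1)\kappa},\qquad U_1=\frac{d\,(d+1,1)}{(n-1)(d+2)}.
\end{gathered}
\ee
We show that, for the invariant measure on $\Xi_d$, the inequality $\|\hat f\|_q\le C\|f\|_p$ holds \emph{if and only if $(1/p,1/q)$ lies in the closed quadrilateral $OV_1V_2V_0$ and differs from $V_0$}. For horocycles in $\HH^3$, for instance, the vertices are $(1,1)$, $(\frac12,\frac14)$, $(\frac7{17},\frac3{17})$, $(\frac13,\frac13)$. We also find the best $q$ with $\hat f\in L^q_{\rm loc}(\Xi_d)$ for every $p$ in the existence range $1\le p<2(n-1)/d$. It is given by the broken line $OV_1V_2U_1U_0$, and it is always attained. If $d=n-1$, then $V_1=V_2=U_1$ and $V_0=U_0$.

The second part deals with inversion. We construct an $n$-dimensional submanifold $\Sigma\subset\Xi_d$ and recover $f$ from $\hat f|_\Sigma$ by an explicit formula, under the sole assumption
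\be\label{class}
\int_{\hn}|f(x)|\,x_{n+1}^{d/2-n+1}\,dx<\infty .
\ee
This condition is equivalent to local integrability of the transform of $|f|$ on $\Xi_d$. In particular, no part of the range $1\le p<2(n-1)/d$ is lost when the data are reduced.

For the Euclidean $k$-plane transform, sharp $L^p$--$L^q$ estimates are due to Oberlin and Stein \cite{OS}, Drury \cite{Dr}, and Christ \cite{Ch}. Our use of a Blaschke--Petkantschin formula follows Drury, and the vertex $V_1$ is the counterpart of their endpoint. The vertices $V_2$ and $U_1$ have no counterpart there. The argument for $V_2$ combines spherical means with fractional integration, as in convolution estimates for the light cone \cite{Ob89}. Local estimates for general families of submanifolds of intermediate dimension were studied by Gressman \cite{Gr16}. For the totally geodesic transform on $\hn$, see \cite{Str,DDK}. For $d=n-1$, continuity properties of the horospherical transform on $L^p$ were obtained by Ray and Sarkar \cite{RS} in the wider setting of harmonic $NA$ groups. To our knowledge, the complete set of exponents was not known even in that case.

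The idea of reducing overdeterminedness by passing to totally geodesic submanifolds of dimension $d+1$ is taken from Rubin \cite{Ru15a}, who applied it to totally geodesic transforms at the cost of a smaller range of $p$. We use a different family of submanifolds, which matches the weight in \eqref{class} exactly. On each of them we use the mean value method of \cite{Ru17,BR}, in a wavelet-like form; cf.\ \cite{BR99}.

{\bf Plan of the paper.} Section 2 collects integral formulas and auxiliary inequalities. The $L^p$--$L^q$ estimates are proved in Section 3, and the inversion formula in Section 4. The main results are Theorems \ref{global}, \ref{local}, and \ref{inversion}. Section 5 lists some remaining questions.

\section{Preliminaries}

\subsection{Basic Definitions}

We write points of $\R^{n+1}$ as $x=(X,x_{n+1})$ and set $[x,y]=x_{n+1}y_{n+1}-X\cdot Y$. Then $\hn=\{x:[x,x]=1,\ x_{n+1}>0\}$, with origin $x_0=e_{n+1}$ and invariant measure $dx=dX/x_{n+1}$. Let $G$ be the isometry group of $\hn$, let $K=O(n)$ be the stabilizer of $x_0$, and let $g_x\in G$ take $x_0$ to $x$. Haar measures on compact groups have mass one. The measure of a set $E$ is $|E|$. Sets and functions are Borel, and $c,C$ are positive constants that may change from line to line.

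Put $x'=(x_1,\dots,x_{n-1})$ and $h(x)=x_{n+1}-x_n$. In the horospherical coordinates $(x',h)$ we have $dx=dx'\,dh/h$, and one may take for $g_x$ the map
\be\label{gx}
(y',h(y))\mapsto \big(y'+h(y)x',\,h(x)h(y)\big).
\ee

Let $\R^d$ be spanned by $e_1,\dots,e_d$. The basic horosphere $\xi_0$ consists of the points
\[
x(w)=\big(X(w),\,1+|w|^2/2\big),\qquad X(w)=w+\tfrac12|w|^2e_n,\qquad w\in\R^d .
\]
They satisfy $[x(w),x(v)]=1+|w-v|^2/2$. By definition, $\Xi_d=\{g\xi_0:g\in G\}$ and
\[
\hat f(g\xi_0)=\int_{\R^d}f(gx(w))\,dw .
\]
Up to a relabeling of coordinates, this is the definition in \cite{BR}. We regard each $\xi$ as a Euclidean space with measure $d_\xi x$ and distance $|x-y|$.

The set $\Xi(x)$ of horospheres through $x$ carries the probability measure $d_x\xi$, the image of $dk$ under $k\mapsto g_xk\xi_0$. The stabilizer of $\xi_0$ is a semidirect product of $\R^d$ and a compact group. It is therefore unimodular, and $\Xi_d$ has an invariant measure $d\xi$. We normalize it so that, for $\Phi\ge0$,
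\be\label{dual}
\int_{\Xi_d}d\xi\int_\xi\Phi(x,\xi)\,d_\xi x=\int_{\hn}dx\int_{\Xi(x)}\Phi(x,\xi)\,d_x\xi .
\ee
This is possible because both sides are invariant integrals on the homogeneous space of pairs $x\in\xi$. The measure used in \cite{BR} differs from $d\xi$ by a positive continuous density in the parameters used there, so it gives the same null sets and the same spaces $L^q_{\rm loc}$.

A set $\Omega\subset\Xi_d$ is relatively compact if and only if all its members meet a fixed ball. In that case $\hat 1_Q\ge1$ on $\Omega$ for some ball $Q$.

We use three classical results.

(a) For $j\le N$, the Gram map $(Y_1,\dots,Y_j)\mapsto S=(Y_a\cdot Y_b)$ takes Lebesgue measure on $(\R^N)^j$ to
\be\label{wishart}
c\,(\det S)^{(N-j-1)/2}\,dS
\ee
on positive definite matrices \cite[Theorem 2.1.14]{Mu}. Separating the lengths $|Y_a|$, one gets the same formula for unit vectors, with $dS=\prod_{a<b}dS_{ab}$.

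(b) The Hardy--Littlewood--Sobolev inequality: if $0<s<1$, $2/r+s=2$, and $u\ge0$, then $\iint_{\R^2} u(t)u(\tilde t)|t-\tilde t|^{-s}dt\,d\tilde t\le C\|u\|_r^2$.

(c) The Marcinkiewicz theorem \cite[Chapter V]{SW}: if a linear operator has restricted weak types $(p_0,q_0)$ and $(p_1,q_1)$, where $1\le p_i\le q_i<\infty$, $p_0\ne p_1$, $q_0\ne q_1$, then it has strong type on the open segment joining the points $(1/p_i,1/q_i)$.

\subsection{Systems of Points on a Horosphere}\label{systems}

Let $w=(w_1,\dots,w_j)$ be linearly independent vectors in $\R^d$, $0\le j\le d$. The parallelepiped
\[
\Pi(w)=\Big\{\sum t_iw_i:|t_i|\le1\Big\}
\]
has $j$-dimensional measure $2^jD$, where $D=D(w)$ is the square root of the Gram determinant. Define $z\in\operatorname{span}w$ by $z\cdot w_i=|w_i|^2/2$, and put $A=A(w)=(1+|z|^2)^{1/2}$. For $j=0$ we take $z=0$ and $D=A=1$.

\begin{lemma}\label{BP}
For $E\subset\hn$,
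\[
\int_Kdk\int_{(\R^d)^j}\prod_{i=1}^j1_E(kx(w_i))\,D^mA^{n-j-1}\,dw\le C|E|^j .
\]
\end{lemma}

\begin{proof}
Let $T$ and $S$ be the Gram matrices of the $w_i$ and of the $X(w_i)$. Then $S=T+uu^{\top}$ with $u_i=T_{ii}/2$, so
\be\label{detS}
\det S=(1+u^{\top}T^{-1}u)\det T=D^2A^2 .
\ee
The map $T\mapsto S$ is injective and triangular, with Jacobian $\prod(1+T_{ii}/2)=\prod(1+S_{ii})^{1/2}$. The function $\Phi=\int_K\prod1_E(kx_i)\,dk$ of $j$ points $x_i\in\hn$ depends only on the Gram matrix of the $X_i$. Using \eqref{wishart} with $N=n$ and then with $N=d$, we obtain
\begin{align*}
|E|^j&=c\int\Phi\,(\det S)^{(n-j-1)/2}\prod(1+S_{ii})^{-1/2}\,dS\\
&\ge c\int\Phi\,(DA)^{n-j-1}\,dT=c\int\Phi\,D^{m}A^{n-j-1}\,dw .\qedhere
\end{align*}
\end{proof}

Let $U\subset\R^n$ be the orthogonal complement of $X(w_1),\dots,X(w_j)$. The subgroup $O(U)\subset K$ fixes every $x(w_i)$. The space $U$ contains the unit vector $\omega=(e_n-z)/A$. If $v''$ is the component of $v\in\R^d$ orthogonal to $\operatorname{span}w$, then the projection of $X(v)$ onto $U$ is
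\[
X_U(v)=v''+\tau(v)\,\omega,\qquad \tau(v)=\frac{|v|^2-2z\cdot v}{2A}.
\]
For $d+1$ vectors in $\R^d$, let $\Delta(w_1,\dots,w_{d+1})$ be the absolute value of the determinant with rows $(w_i,|w_i|^2)$. Replacing $|w_i|^2$ by $|w_i|^2-2z\cdot w_i$ is a column operation, and it gives
\begin{align}
\Delta(w,a)&=2AD\,|\tau(a)| &&\text{if } j=d,\label{Delta1}\\
\Delta(w,v,\tilde v)&=2AD\,|X_U(v)\wedge X_U(\tilde v)| &&\text{if } j=d-1.\label{Delta2}
\end{align}

\subsection{Auxiliary Inequalities}

We will use the following observation.

\smallskip
$(*)$ \emph{If $D(w)>0$ does not increase when any one $w_i$ is replaced by $v$, then the orthogonal projection of $v$ onto $\operatorname{span}w$ lies in $\Pi(w)$.}
\smallskip

\noindent Indeed, if that projection is $\sum t_iw_i$, the $i$th replacement gives volume at least $|t_i|D(w)$.

The first estimate in the next lemma is known; cf.\ \cite{Dr,Gr11}.

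\begin{lemma}\label{sublevel}
Let $B\subset\R^d$, $0<\lambda=|B|<\infty$, $a\in\R^d\setminus\{0\}$, and $\e>0$. Then
\begin{align}
|\{w\in B^d:D(w)\le\e\lambda\}|&\le C\e\lambda^d,\label{sub1}\\
|\{w\in B^d:\Delta(w,a)\le\e|a|\lambda^{1+1/d}\}|&\le C\e^{d/(d+1)}\lambda^d,\label{sub2}
\end{align}
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
In \eqref{sub1} we may assume by symmetry that $w_1,\dots,w_{d-1}$ span the largest volume $D'$ among all $d-1$ of the vectors. By $(*)$, $w_d$ then lies in a cylinder with base of measure $2^{d-1}D'$ and height $2\e\lambda/D'$. This proves \eqref{sub1}.

For \eqref{sub2}, rotate so that $a=|a|e_d$ and write $w_i=(w_i',t_i)$. A column operation shows that $\Delta(w,a)/|a|$ is the absolute value of the determinant with rows $(w_i',|w_i|^2-|a|t_i)$. We may assume that $D'=D(w_1',\dots,w_{d-1}')$ is positive and maximal among all $d-1$ of the vectors $w_i'$. Fix $w_1,\dots,w_{d-1}$. Then $w_d=(v,t)$ has $v\in\Pi=\Pi(w_1',\dots,w_{d-1}')$, and
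\[
\Delta(w,a)=|a|D'\,\big|(t-|a|/2)^2+P(v)\big|,\qquad P(v)=|v|^2+\text{affine function}.
\]
Put $s=\e\lambda^{1+1/d}/D'$ and $\rho=(d-1)/(2d+2)<1/2$. For fixed $v$, the admissible $t$ form a set of measure at most
\[
Cs\,(s+|P(v)|)^{-1/2}\le Cs^{d/(d+1)}|P(v)|^{-\rho}.
\]
If $d\ge2$, some $w_i'$ with $i<d$ has length $\ell\ge D'^{1/(d-1)}$. In the corresponding coordinate of $\Pi$, the function $P$ is a quadratic with leading coefficient $\ell^2$. Factoring it and using $2\rho<1$, we get
\[
\int_\Pi|P|^{-\rho}\,dv\le CD'\ell^{-2\rho}\le CD'^{d/(d+1)} .
\]
For $d=1$ the resulting bound is trivial. Thus $w_d$ lies in a set of measure at most $C(sD')^{d/(d+1)}=C\e^{d/(d+1)}\lambda$.
\end{proof}

Since $|a|\ge c\lambda^{1/d}$ for most $a\in B$, the lemma has two consequences, with $c=c(d)$.

\smallskip
(A) \emph{For each $a$, the inequalities $D(w)\ge c\lambda$ and $\Delta(w,a)\ge c|a|\lambda^{1+1/d}$ both hold on at least half of $B^d$.}

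(B) \emph{On at least half of $B^{d+1}$, we have $\Delta\ge c\lambda^{1+2/d}$, and any $d$ of the $d+1$ vectors have $D\ge c\lambda$.}
\smallskip

From now on,
\[
r=\frac{m+1}{m},\qquad \gamma=\frac{m(m-1)}{m+1},\qquad\text{so that}\quad \gamma=\frac{m-1}{r},\quad \gamma+\frac2r=m .
\]
The next lemma is a version of the classical $L^r\to L^{m+1}$ estimate for spherical means. The multilinear method of proof goes back to Oberlin \cite{Ob92}.

\begin{lemma}\label{sphere}
Let $m\ge2$, let $\theta_1,\theta_2\in S^m$ form an angle $\psi\in(0,\pi)$, and let $F_1,F_2\subset S^m$. Then
\[
\int_{O(m+1)}1_{F_1}(k\theta_1)1_{F_2}(k\theta_2)\,dk\le C(\sin\psi)^{-\gamma}\,(|F_1||F_2|)^{1/r}.
\]
\end{lemma}

\begin{proof}
Let $M(\theta)$ be the measure of the set of unit vectors $\eta\perp\theta$ with $\theta\cos\psi+\eta\sin\psi\in F_2$. The left side equals $c\int_{F_1}M\le c|F_1|^{1/r}\|M\|_{m+1}$. Apply \eqref{sub1}, in dimension $m$, to the part of the unit ball lying in the cone over this set of vectors $\eta$. We get
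\[
M(\theta)^{m+1}\le C\int\prod_{i=1}^m1_{F_2}(\theta\cos\psi+\eta_i\sin\psi)\,D(\eta)\,d\eta_1\cdots d\eta_m .
\]
For $m$ unit vectors $Y_i\in\R^{m+1}$ with Gram matrix $S$, put $\Phi(S)=\int\prod1_{F_2}(kY_i)\,dk$. If $T$ is the Gram matrix of the $\eta_i$, then the vectors $\theta\cos\psi+\eta_i\sin\psi$ have Gram matrix $S_{ab}=\cos^2\psi+T_{ab}\sin^2\psi$. By \eqref{wishart} for unit vectors, first with $N=m$ and then with $N=m+1$,
\begin{align*}
\int M^{m+1}\,d\theta\le C\int\Phi(S)\,dT&\le C(\sin\psi)^{-m(m-1)}\int\Phi(S)\,dS\\
&=C(\sin\psi)^{-m(m-1)}|F_2|^m .\qedhere
\end{align*}
\end{proof}

The last lemma is an inequality of Carlson type. It will let us pass from sets to functions without loss.

\begin{lemma}\label{carlson}
Let $1<p<q<\infty$, $0\le\sigma<d(p-1)$, and $\nu=q-1-\sigma/d$. For $F\ge0$ on $\R^d$,
\[
\Big(\int F\,dw\Big)^q\le C\int F^p|w|^\sigma dw\;\sum_{j\in\mathbb Z}2^{j(q-p)}|\{F>2^j\}|^\nu .
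\]
\end{lemma}

\begin{proof}
Let $I=\int F^p|w|^\sigma dw$ and $J=\sup_{t>0}t^{q-p}|\{F>t\}|^\nu$. It suffices to show that $(\int F)^q\le CIJ$ when $0<I,J<\infty$. Replacing $F$ by $aF(\cdot/b)$ multiplies $I$ by $a^pb^{d+\sigma}$, multiplies $J$ by $a^{q-p}b^{d\nu}$, and multiplies $(\int F)^q$ by the product of these factors. Since $\nu>q-p$ and $dp>d+\sigma$, we can arrange that $I=J=1$.

Now $|\{F>t\}|\le t^{-(q-p)/\nu}$ with $(q-p)/\nu<1$, so $\int_{F\le1}F\le C$. Also $|\{F>1\}|\le1$ and $\sigma/(p-1)<d$, so H\"older's inequality gives
\[
\int_{F>1}F\le\Big(\int_{F>1}|w|^{-\sigma/(p-1)}dw\Big)^{1-1/p}\le C .\qedhere
\]
\end{proof}

\section{Mapping Properties of the $d$-Horospherical Transform}

The transform is a positive operator, so we assume $f\ge0$ in this section.

\subsection{Horospheres through a Fixed Point}

\begin{proposition}\label{pinned}
Let $E\subset\hn$, $x\in\hn$, and let $Q$ be any ball of radius $R$. Then
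\begin{align}
\int_{\Xi(x)}\hat1_E^{\,2(n-1)/d}\,d_x\xi&\le C|E|,\label{p0}\\
\int_{\Xi(x)}\hat1_E^{\,n}\,d_x\xi&\le C|E|^d,\label{p1}\\
\int_{\Xi(x)}\hat1_E^{\,(n-1)\kappa/d}\,d_x\xi&\le C|E|^{\kappa-1},\label{p2}\\
\int_{\Xi(x)}\hat1_E^{\,n+(m-1)/d}\int_{\xi\cap Q}|x-y|^{m-1}d_\xi y\;d_x\xi&\le C_R|E|^d.\label{p3}
\end{align}
\end{proposition}

\begin{proof}
By invariance and monotone convergence, we may assume that $x=x_0$ and $E$ is bounded. For $k\in K$, put $B=\{w:kx(w)\in E\}$ and $\lambda=|B|=\hat1_E(k\xi_0)$.

\emph{Proof of \eqref{p0} and \eqref{p1}.} For $j=1$ we have $D=|w|$ and $A\ge|w|/2$. Hence
\[
\int_BD^mA^{n-2}dw\ge c\int_B|w|^{m+n-2}dw\ge c\lambda^{2(n-1)/d}.
\]
For $j=d$, (A) gives $\int_{B^d}D^mA^{m-1}dw\ge c\lambda^n$. In both cases Lemma \ref{BP} completes the proof.

\emph{Proof of \eqref{p3}.} Take $j=d$ in Subsection \ref{systems}, so that $\dim U=m$. By (A) and \eqref{Delta1},
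\be\label{lower3}
|a|^{m-1}\lambda^{n+(m-1)/d}\le C\int_{B^d}D\,\Delta(w,a)^{m-1}dw=C\int_{B^d}D^mA^{m-1}|\tau(a)|^{m-1}dw .
\ee
We claim that for fixed $w$ and every ball $Q$ of radius $R$,
\be\label{spindle}
\int_{\R^d}|\tau(a)|^{m-1}\int_{O(U)}1_Q(k'x(a))\,dk'\,da\le C_R .
\ee
Indeed, for $k',k''\in O(U)$,
\[
[k'x(a),k''x(\tilde a)]=1+\tfrac12|a-\tilde a|^2+\tfrac12\tau(a)\tau(\tilde a)\,|k'\omega-k''\omega|^2,
\]
and this is at most $\cosh2R$ when both points lie in $Q$. Taking $\tilde a=a$, we see that the inner integral in \eqref{spindle} is at most $C_R|\tau(a)|^{1-m}$. Taking $\tau(a)\tau(\tilde a)\ge0$, we see that it vanishes outside two sets of diameter at most $C_R$. This proves \eqref{spindle}.

Multiply \eqref{lower3} by $1_Q(kx(a))$ and integrate in $a$ and $k$. For fixed $w$, replace $k$ by $kk'$ and average over $k'\in O(U)$. This does not affect $\prod1_E(kx(w_i))$. Now \eqref{spindle}, applied to $k^{-1}Q$, and Lemma \ref{BP} give \eqref{p3}.

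\emph{Proof of \eqref{p2}.} For $m=1$ this is \eqref{p1}, so let $m\ge2$. Take $j=d-1$, so that $\dim U=m+1$. Given $w=(w_1,\dots,w_{d-1})$, write $v\in\R^d$ as $(v',t)$, where $v'\in\operatorname{span}w$ and $t$ is the normal coordinate. Define
\[
W(w,v,\tilde v)=\Delta(w,v,\tilde v)^\gamma\,\frac{(D^2|t\tilde t|)^{1/r}}{(D|t-\tilde t|)^{2/(m+1)}}\;1_{\Pi(w)}(v')\,1_{\Pi(w)}(\tilde v'),
\]
where $D=D(w)$, and put $\mathcal I=\int_Kdk\int_{B^{d+1}}W\,dw\,dv\,d\tilde v$. We estimate $\mathcal I$ from both sides.

The conditions in (B) are symmetric in the $d+1$ vectors. Hence, on a subset of $B^{d+1}$ of measure at least $c\lambda^{d+1}$, they hold and in addition $D(w)$ is the largest volume spanned by $d-1$ of the vectors. On this subset $v',\tilde v'\in\Pi(w)$ by $(*)$, and $D|t|,D|\tilde t|\ge c\lambda$. Since $|t-\tilde t|\le2\max(|t|,|\tilde t|)$ and $1/r\ge2/(m+1)$, we get there
\[
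W\ge c\,\lambda^{\gamma(1+2/d)+2(m-1)/(m+1)} .
\]
A direct computation gives
\[
d+1+\gamma\Big(1+\frac2d\Big)+\frac{2(m-1)}{m+1}=\frac{(n-1)\kappa}{d}.
\]
Therefore
\be\label{lower2}
\mathcal I\ge c\int_K\lambda^{(n-1)\kappa/d}\,dk .
\ee

For the upper bound, fix $w$. For $\theta$ in the unit sphere $S^m$ of $U$, let $x(v,\theta)$ be obtained from $x(v)$ by replacing $X_U(v)$ with $|X_U(v)|\theta$. Use $s_0=|X|^2$, $s_i=X\cdot X(w_i)$, and $\theta=X_U/|X_U|$ as coordinates of $X\in\R^n$. By \eqref{detS},
\[
dX=(2DA)^{-1}|X_U|^{m-1}\,ds\,d\theta .
\]
At the point $x(v,\theta)$ we have $s_0=|v|^2+|v|^4/4$ and $s_i=v\cdot w_i+|v|^2|w_i|^2/4$. These numbers determine $v'$ and $|t|$, and the Jacobian of $v\mapsto s$ is $2x_{n+1}D|t|$. Thus $(v,\theta)\mapsto x(v,\theta)$ is injective on each half-space $\pm t>0$, and
\[
dx=A^{-1}|X_U(v)|^{m-1}|t|\,dv\,d\theta .
\]
For fixed $k$, put
\[
F_v=\{\theta:kx(v,\theta)\in E\},\qquad \Psi(v)=\big(A^{-1}|X_U(v)|^{m-1}|t|\,|F_v|\big)^{1/r}.
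\]
Then $\|\Psi\|_r^r\le2|E|$.

As before, replace $k$ by $kk'$ in $\mathcal I$ and average over $k'\in O(U)$. By \eqref{Delta2}, the angle $\psi$ between $X_U(v)$ and $X_U(\tilde v)$ satisfies $\Delta=2AD|X_U(v)||X_U(\tilde v)|\sin\psi$. Lemma \ref{sphere} and the identities $\gamma=(m-1)/r$, $\gamma+2/r=m$ give
\begin{multline*}
W\int_{O(U)}1_E(kk'x(v))\,1_E(kk'x(\tilde v))\,dk'\\
\le C(AD)^m\,\frac{\Psi(v)\Psi(\tilde v)\,1_{\Pi(w)}(v')\,1_{\Pi(w)}(\tilde v')}{(D|t-\tilde t|)^{2/(m+1)}} .
\end{multline*}
By H\"older's inequality, $\int_{\Pi(w)}\Psi(v',t)\,dv'\le CD^{1/(m+1)}\|\Psi(\cdot,t)\|_r$. Apply the Hardy--Littlewood--Sobolev inequality with $s=2/(m+1)<1$. The integral of the right side in $v$ and $\tilde v$ is then at most $C(AD)^m|E|^{2/r}$. Finally, Lemma \ref{BP} with $j=d-1$ yields
\[
\mathcal I\le C|E|^{d-1+2/r}=C|E|^{\kappa-1}.
\]
Together with \eqref{lower2}, this proves \eqref{p2}.
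\end{proof}

\subsection{Estimates at the Vertices}

\begin{proposition}\label{strong}
The inequality $\|\hat f\|_q\le C\|f\|_p$ holds at $O$, $V_1$, and $V_2$. For compact $\Omega\subset\Xi_d$, the inequality $\|\hat f\|_{L^q(\Omega)}\le C_\Omega\|f\|_p$ holds at $U_1$, and it holds for characteristic functions at $U_0$.
\end{proposition}

\begin{proof}
The case of $O$ is \eqref{dual}. Put $E_j=\{f>2^j\}$. At $V_1$ and $V_2$ we have $q\ge2p>2$, and \eqref{p1}, \eqref{p2} say that
\[
\int_{\Xi(x)}\hat1_E^{\,q-1}\,d_x\xi\le C|E|^{q/p-1}.
\]
Apply Lemma \ref{carlson} with $\sigma=0$ on each $\xi$, and then use \eqref{dual}:
\begin{align*}
\|\hat f\|_q^q&\le C\int_{\hn}f(x)^p\sum_j2^{j(q-p)}\int_{\Xi(x)}\hat1_{E_j}^{\,q-1}\,d_x\xi\;dx\\
&\le C\|f\|_p^p\sum_j\big(2^{jp}|E_j|\big)^{q/p-1}\le C\|f\|_p^q .
\end{align*}

Choose a ball $Q$ with $\hat1_Q\ge1$ on $\Omega$. At $U_1$ we have $q/p=d+1$ and $d(p-1)>m-1$. So Lemma \ref{carlson} applies with $\sigma=m-1$ and $\nu=n+(m-1)/d$. Use it with the origin at $y\in\xi\cap Q$ and integrate in $y$. This gives
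\[
\hat f(\xi)^q\,\hat1_Q(\xi)\le C\sum_j2^{j(q-p)}\hat1_{E_j}(\xi)^\nu\int_\xi f(x)^p\int_{\xi\cap Q}|x-y|^{m-1}d_\xi y\,d_\xi x .
\]
By \eqref{dual} and \eqref{p3},
\[
\int_\Omega\hat f^q\,d\xi\le C_\Omega\|f\|_p^p\sum_j(2^{jp}|E_j|)^d\le C_\Omega\|f\|_p^q .
\]
At $U_0$, \eqref{dual} and \eqref{p0} give $\int\hat1_E^{\,q}\,\hat1_Q\,d\xi\le C|Q||E|$.
\end{proof}

The first argument in the next proof orders points by height. It is akin to the arguments of Ionescu \cite{Io} and of Naor and Tao \cite{NT} for maximal functions.

\begin{proposition}\label{weak}
At $V_0$ the transform has restricted weak type. If $d<n-1$, it has weak type there.
\end{proposition}

\begin{proof}
Put $p_0=1+(n-1)/d$. Since $h(y)=[y,e_n+e_{n+1}]$, for each $x$ there is a unit vector $e\in\R^n$ with $h(g_xy)=h(x)[y,(e,1)]$. Write $k^{-1}e=(u\sin\theta,\cos\theta)$, where $u=(u^{(1)},u^{(2)})\in\R^d\times\R^{m-1}$ is a unit vector. On $\xi=g_xk\xi_0$,
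\be\label{height}
h(g_xkx(w))=h(x)\big(1-w\cdot u^{(1)}\sin\theta+|w|^2\sin^2(\theta/2)\big).
\ee

Call $x\in\xi$ \emph{high} if $|\{y\in\xi:h(y)\le h(x)\}|\ge\lambda/2$. The points of $\xi$ that are not high form a set of measure at most $\lambda/2$. By \eqref{height}, the set $\{y\in\xi:h(y)\le h(x)\}$ lies in $\{|w|\le2\cot(\theta/2)\}$. So if $x$ is high, then $\theta\le C\lambda^{-1/d}$, and this has $d_x\xi$-probability at most $C\lambda^{-(n-1)/d}$. Applying \eqref{dual} to the high points of $E$, we get
\[
\tfrac12\lambda\,|\{\hat1_E>\lambda\}|\le C\lambda^{-(n-1)/d}|E| .
\]
This is the first assertion.

Now let $d<n-1$, so that $p_0<2(n-1)/d$. Completing the square in \eqref{height}, we find that on almost every $\xi$,
\[
h(y)=h_\xi\,(1+\vartheta_\xi^2|y-y_\xi|^2),\qquad h_\xi=\rho^2h(x),\qquad \vartheta_\xi=\rho^{-1}\sin(\theta/2)\le1,
\]
where $\rho^2=\sin^2(\theta/2)+|u^{(2)}|^2\cos^2(\theta/2)\ge|u^{(2)}|^2$. The quantities $h_\xi$, $y_\xi$, $\vartheta_\xi$ depend only on $\xi$. Given $1\le p<2(n-1)/d$, choose $s>d/2$ with $2s(p-1)<n+m-2$. H\"older's inequality gives
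\[
\hat f(\xi)^p\le C\vartheta_\xi^{-d(p-1)}\int_\xi f^p\,(h/h_\xi)^{s(p-1)}\,d_\xi x .
\]
For $i,j\ge0$, the $d_x\xi$-probability that $\vartheta_\xi\le2^{-j}$ and $\rho\le2^{-i}$ is at most $C2^{-j(n-1)-i(n+m-2)}$. Put $\Xi^j=\{2^{-j-1}<\vartheta_\xi\le2^{-j}\}$. Then \eqref{dual} and summation in $i$ yield
\[
\int_{\Xi^j}\hat f^p\,d\xi\le C2^{jd(p-p_0)}\|f\|_p^p .
\]
Split $f$ at the level $t_j=2^{-jd}\lambda$, and use this bound with $p=1$ and with a fixed $p\in(p_0,2(n-1)/d)$:
\[
\lambda^{p_0}|\{\xi\in\Xi^j:\hat f>\lambda\}|\le Ct_j^{p_0-1}\int_{f>t_j}f\,dx+Ct_j^{p_0-p}\int_{f\le t_j}f^p\,dx .
\]
The sum of the right sides over $j$ is at most $C\|f\|_{p_0}^{p_0}$.
\end{proof}

\subsection{Necessary Conditions}

We write $\alpha=1/p$ and $\beta=1/q$, where $1\le p,q\le\infty$.

\begin{lemma}\label{nec1}
If $\|\hat f\|_{L^q(\Omega)}\le C_\Omega\|f\|_p$ for every compact $\Omega$, then $p<2(n-1)/d$ and
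\begin{align}
n\alpha&\le d+m\beta,\label{c1}\\
(d+2m)\alpha&\le d+m(d+2)\beta,\label{c2}\\
(n-1)(\alpha+\beta)&\ge d,\label{c3}\\
(d-2)\alpha+(2n+md)\beta&\ge d.\label{c4}
\end{align}
\end{lemma}

\begin{proof}
The first condition is from \cite{BR}. Indeed, the function
\be\label{fstar}
f_*(x)=x_{n+1}^{-d/2}/\log(1+x_{n+1})
\ee
belongs to $L^p$ for $p\ge2(n-1)/d$. It has $\hat f_*\equiv\infty$, because $x_{n+1}\le C_\xi(1+|w|^2)$ on each $\xi$.

Take $L>0$ and $\delta_1,\delta_2,\delta_3\in(0,1]$. Assume that each $\delta_i$ is at least the product of the other two, and that
\[
L\delta_2\le1,\qquad L\delta_3\le\delta_1,\qquad L\delta_3^2\le\delta_2 .
\]
Write $x'=(x^{(1)},x^{(2)})\in\R^d\times\R^{m-1}$ and put
\[
E=\{x:|x^{(1)}|\le L,\ |x^{(2)}|\le L\delta_1,\ |h(x)-1|\le L\delta_2/2\}.
\]
Then $|E|\asymp L^n\delta_1^{m-1}\delta_2$.

Divide the indices into the blocks $\{1,\dots,d\}$, $\{d+1,\dots,n-1\}$, $\{n\}$. Let $\delta_{ab}=1$ if $a,b$ are in the same block. Otherwise let $\delta_{ab}$ be $\delta_1$, $\delta_2$, or $\delta_3$ for the pairs of blocks $(1,2)$, $(1,3)$, $(2,3)$, respectively. Put
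\[
K_0=\{k\in K:\ k_{nn}\ge0,\ |k_{ab}|\le\delta_{ab}\text{ for all }a,b\}.
\]
Since $\delta_{ac}\delta_{cb}\le\delta_{ab}$, the set $K_0$ contains $\exp Z$ for every skew-symmetric $Z$ with $|Z_{ab}|\le\e\delta_{ab}$, where $\e=\e(n)$ is small. Hence $|K_0|\ge c\,\delta_1^{d(m-1)}\delta_2^d\delta_3^{m-1}$. For $k\in K_0$ and $|w|\le\e L$, the point $y=kx(w)$ satisfies
\begin{gather*}
|y^{(1)}|\le C(|w|+|w|^2\delta_2)\le C\e L,\qquad
|y^{(2)}|\le C(|w|\delta_1+|w|^2\delta_3)\le C\e L\delta_1,\\
|h(y)-1|\le C\big(|w|\delta_2+|w|^2(\delta_2^2+\delta_3^2)\big)\le C\e L\delta_2 .
\end{gather*}

Let $\ell=\min(L,1)$ and
\[
E_0=\{x:|x^{(1)}|\le\e\ell,\ |x^{(2)}|\le\e\min(L\delta_1,1),\ |h(x)-1|\le\e L\delta_2\}.
\]
If $\e$ is small, \eqref{gx} shows that $g_xy\in E$ for all $x\in E_0$. Thus $\hat1_E(g_xk\xi_0)\ge cL^d$ for $x\in E_0$ and $k\in K_0$. The set $E_0$ lies in a ball of radius $C\ell$ about $x_0$, so $\hat1_{E_0}\le C\ell^d1_\Omega$ for a fixed compact $\Omega$. By \eqref{dual}, the subset of $\Omega$ on which $\hat1_E\ge cL^d$ has measure at least $c\ell^{-d}|E_0||K_0|\ge cN$, where
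\[
N=\min(L\delta_1,1)^{m-1}L\,\delta_1^{d(m-1)}\delta_2^{d+1}\delta_3^{m-1}.
\]
Consequently $L^dN^\beta\le C|E|^\alpha$. Letting $\delta\to0$ in the following four cases gives \eqref{c1}--\eqref{c4}, in this order.
\[
\begin{array}{c|c|c|c}
L&(\delta_1,\delta_2,\delta_3)&|E|\asymp&N\\ \hline
\delta&(1,1,1)&\delta^n&\delta^m\\
\delta&(\delta,\delta,1)&\delta^{d+2m}&\delta^{m(d+2)}\\
1/\delta&(1,\delta,\delta)&\delta^{1-n}&\delta^{n-1}\\
1/\delta&(\delta,\delta^3,\delta^2)&\delta^{2-d}&\delta^{2n+md}
\end{array}
\]
\end{proof}

\begin{lemma}\label{nec2}
If $\|\hat f\|_q\le C\|f\|_p$, then $(\alpha,\beta)\ne V_0$ and
\be\label{c5}
\beta\le\alpha,\qquad (n-1)\alpha+d\beta\ge d .
\ee
\end{lemma}

\begin{proof}
Let $E=\{x_{n+1}\le6T\}$ with $T\ge2$, so that $|E|\asymp T^{n-1}$. Suppose that $s=x_{n+1}\in[T,2T]$, and write $g_x^{-1}x_0=(\sqrt{s^2-1}\,e,s)$. If $\theta$ is the angle between $ke_n$ and $e$, then the last coordinate of $g_xkx(w)$ is
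\begin{multline*}
s+\tfrac12|w|^2\big(s-\sqrt{s^2-1}\cos\theta\big)-\sqrt{s^2-1}\,kw\cdot e\\
\le s+\tfrac12|w|^2\big(s^{-1}+s\theta^2/2\big)+s|w|\theta .
\end{multline*}
This is at most $3s$ when $\theta\ge1/T$ and $|w|\le1/\theta$. So $\hat1_E(g_xk\xi_0)\ge c\theta^{-d}$ for such $\theta$. For $q<\infty$, \eqref{dual} gives
\[
\|\hat1_E\|_q^q=\int_Edx\int_{\Xi(x)}\hat1_E^{\,q-1}\,d_x\xi\ge cT^{n-1}\int_{1/T}^1\theta^{\,n-2-d(q-1)}\,d\theta .
\]
The right side is at least $c\max(T^{n-1},T^{d(q-1)})$, and at $V_0$ it equals $cT^{n-1}\log T$. Comparison with $T^{(n-1)q/p}$ proves the lemma. For $q=\infty$, use $\|\hat1_E\|_\infty\ge cT^d$.
\end{proof}

\subsection{The Sets of Exponents}

\begin{theorem}\label{global}
Let $1\le d\le n-1$ and $1\le p,q\le\infty$. The inequality
\[
\|\hat f\|_{L^q(\Xi_d)}\le C\|f\|_{L^p(\hn)}
\]
holds if and only if $(\alpha,\beta)\ne V_0$ and \eqref{c1}, \eqref{c2}, \eqref{c5} are satisfied. Equivalently, $(\alpha,\beta)$ is a point of the closed quadrilateral $OV_1V_2V_0$ other than $V_0$. At $V_0$ the transform has restricted weak type, and it has weak type if and only if $d<n-1$.
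\end{theorem}

\begin{theorem}\label{local}
Let $1\le d\le n-1$ and $1\le p,q\le\infty$. The inequality
\[
\|\hat f\|_{L^q(\Omega)}\le C_\Omega\|f\|_{L^p(\hn)}
\]
holds for every compact $\Omega\subset\Xi_d$ if and only if $p<2(n-1)/d$ and \eqref{c1}--\eqref{c4} are satisfied. Equivalently, $p<2(n-1)/d$ and $(\alpha,\beta)$ lies on or above the broken line $OV_1V_2U_1U_0$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{global} and \ref{local}]
Necessity is contained in Lemmas \ref{nec1} and \ref{nec2}.

Substituting \eqref{vertices} and using $(m+1)\kappa=d+m(d+2)$, one finds that equality holds in \eqref{c1} on $OV_1$, in \eqref{c2} on $V_1V_2$, in \eqref{c4} on $V_2U_1$, and in \eqref{c3} on $U_1U_0$. Equality holds in the two conditions \eqref{c5} on $OV_0$ and $V_2V_0$, respectively. The values of $p$ at $V_1$, $V_2$, $U_1$, $U_0$ satisfy
\[
\frac{n+1}{d+1}\le\frac{n-1}d+\frac1\kappa\le\frac{n-1}{d}\cdot\frac{d+2}{d+1}<\frac{2(n-1)}d ,
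\]
and $p=(n-1)/d+1$ at $V_0$. Hence the listed inequalities confine $(\alpha,\beta)$ to the regions described, and it remains to prove the estimates there.

By Propositions \ref{strong} and \ref{weak} and the Marcinkiewicz theorem, the global estimate holds on the open segments $OV_0$ and $V_2V_0$, and the local estimate holds on the open segment $U_1U_0$. The remaining edges follow from Proposition \ref{strong} by the Riesz--Thorin theorem. H\"older's inequality in $q$, with $p$ fixed, then fills in both regions.

The positive statements at $V_0$ are Proposition \ref{weak}. If $d=n-1$, then $V_0=(1/2,1/2)$, and weak type fails because of \eqref{fstar}.
\end{proof}

\section{Inversion Formulas}

\subsection{The Existence Class}

Let $\mathcal L_d(\hn)$ be the class of functions satisfying \eqref{class}. As in \cite{BR}, $C_\mu(\hn)$ consists of the continuous functions that are $O(x_{n+1}^{-\mu})$. The weight in \eqref{class} is bounded and lies in weak $L^s$, where $s$ is conjugate to $2(n-1)/d$. Hence $\mathcal L_d(\hn)$ contains $L^p$ for $1\le p<2(n-1)/d$, as well as the endpoint Lorentz space $L^{2(n-1)/d,1}$. It also contains $C_\mu$ for $\mu>d/2$.

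\begin{lemma}\label{exist}
For $f\ge0$, we have $\hat f\in L^1_{\rm loc}(\Xi_d)$ if and only if $f\in\mathcal L_d(\hn)$.
\end{lemma}

\begin{proof}
Let $Q$ be a ball. Polar coordinates about $y$ give (cf.\ \cite[Lemma 4.11]{BR})
\[
\int_{\Xi(y)}\hat1_Q\,d_y\xi=c\int_Q\frac{([x,y]-1)^{(d-n)/2}}{([x,y]+1)^{n/2-1}}\,dx .
\]
The singularity is integrable, so this function of $y$ is comparable to $y_{n+1}^{d/2-n+1}$, with constants depending on $Q$. By \eqref{dual}, $\int\hat f\,\hat1_Q\,d\xi$ is therefore comparable to the integral \eqref{class}.
\end{proof}

\subsection{An Admissible Complex}

Split $\R^{n+1}=\R^{d+1}\oplus\R^{m}$, and let $\HH^{m-1}=\hn\cap\R^m$, which is a point if $m=1$. Each $x\in\hn$ has a unique representation
\[
x=(Y,\,y_{d+2}\,\eta),\qquad y=(Y,y_{d+2})\in\HH^{d+1},\quad\eta\in\HH^{m-1}.
\]
For fixed $\eta$, these points form a totally geodesic copy of $\HH^{d+1}$, which we call a \emph{leaf}. The leaves are orthogonal to $\HH^{m-1}$ and foliate $\hn$. We write $f_\eta(y)=f(x)$. From $dx=dX/x_{n+1}$ we obtain
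\be\label{fol}
x_{n+1}=y_{d+2}\,\eta_m,\qquad dx=y_{d+2}^{m-1}\,dy\,d\eta ,
\ee
where $\eta_m$ is the last coordinate of $\eta$.

Let $\Sigma\subset\Xi_d$ be the set of $d$-horospheres that lie in a leaf. Each $d$-horosphere lies in exactly one totally geodesic $\HH^{d+1}$, and this makes $\Xi_d$ a fiber bundle over the manifold of such submanifolds. The set $\Sigma$ is the part of the bundle over the leaves. It is thus a closed submanifold, and
\[
\dim\Sigma=(m-1)+(d+1)=n .
\]

\begin{lemma}\label{leaf}
If $f\in\mathcal L_d(\hn)$, then $f_\eta\in\mathcal L_d(\HH^{d+1})$ for almost all $\eta$, and $\hat f(\xi)$ converges absolutely for almost all $\xi\in\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{fol}, the integral \eqref{class} equals
\[
\int_{\HH^{m-1}}\eta_m^{d/2-n+1}\,d\eta\int_{\HH^{d+1}}|f_\eta(y)|\,y_{d+2}^{-d/2}\,dy .
\]
The inner integral is precisely the one that defines $\mathcal L_d(\HH^{d+1})$. It remains to apply Lemma \ref{exist} in each leaf.
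\end{proof}

\subsection{Reconstruction from the Complex}

For $x\in\hn$, let $\Lambda_x$ be the leaf through $x$, and let $S_x\subset\R^{n+1}$ be the sphere of unit vectors tangent to $\Lambda_x$ at $x$. The horospheres of this leaf are
\[
\xi(x,\omega,t)=\{z\in\Lambda_x:[z,x+\omega]=e^{-t}\},\qquad\omega\in S_x,\quad t\in\R .
\]
Define
\be\label{psi}
\psi_x(\cosh t)=(2\pi)^{-d/2}e^{td/2}\int_{S_x}\hat f(\xi(x,\omega,t))\,d_*\omega,\qquad t>0,
\ee
where $d_*\omega$ is the normalized measure. This function involves only $\hat f|_\Sigma$.

We use the Riemann--Liouville integrals
\[
(I_+^a\phi)(u)=\int_0^u\frac{\phi(v)(u-v)^{a-1}}{\Gamma(a)}\,dv,\qquad (I_-^a\phi)(u)=\int_u^\infty\frac{\phi(v)(v-u)^{a-1}}{\Gamma(a)}\,dv .
\]
Fix $\phi\in C_c^\infty(0,\infty)$ with $\phi\ge0$ and $\int\phi=1$. Put $\phi_d=\phi^{(\ell)}$ if $d=2\ell$, and $\phi_d=I_+^{1/2}\phi^{(\ell)}$ if $d=2\ell-1$. In both cases $I_+^{d/2}\phi_d=\phi$.

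\begin{theorem}\label{inversion}
Let $1\le d\le n-1$ and $f\in\mathcal L_d(\hn)$. Then $f$ is recovered from the restriction of $\hat f$ to the $n$-dimensional manifold $\Sigma$ by the formula
\be\label{inv}
f(x)=\lim_{\e\to0}\,\e^{-d/2}\int_0^\infty\psi_x(1+\e u)\,\phi_d(u)\,du\qquad\text{for almost all }x .
\ee
If $f\in L^p(\hn)$, $1\le p<2(n-1)/d$, the limit also exists in the $L^p$-norm. If $f\in C_\mu(\hn)$, $\mu>d/2$, it is uniform. These ranges of $p$ and $\mu$ cannot be enlarged for any family of $d$-horospheres.
\end{theorem}

\begin{proof}
Let $x$ have coordinates $(y,\eta)$, where $f_\eta\in\mathcal L_d(\HH^{d+1})$. Let $(\mathcal M_xf)(s)$ be the mean of $f$ over the sphere $\{z\in\Lambda_x:[x,z]=s\}$. In Euclidean coordinates $w$ on $\xi(x,\omega,t)$, centered at the point nearest to $x$, we have $[x,z]=\cosh t+e^t|w|^2/2$. Averaging in $\omega$ and passing to polar coordinates in $w$, we obtain, as in \cite[Lemma 4.7]{BR},
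\[
\psi_x=I_-^{d/2}\mathcal M_xf .
\]
Therefore, provided that the order of integration can be changed,
\be\label{approx}
\e^{-d/2}\int_0^\infty\psi_x(1+\e u)\phi_d(u)\,du=\int_0^\infty(\mathcal M_xf)(1+\e v)\,\phi(v)\,dv .
\ee

To justify the change, note that $\phi_d$ is bounded, vanishes near $0$, and is $O(u^{-1-d/2})$ at infinity. Hence $I_+^{d/2}|\phi_d|$ vanishes near $0$ and is at most $Cv^{d/2-1}$. For each $\delta>0$, polar coordinates in $\HH^{d+1}$ give
\[
\int_{1+\delta}^\infty(\mathcal M_x|f|)(s)\,s^{d/2-1}\,ds\le C_{y,\delta}\int_{\HH^{d+1}}|f_\eta(z)|\,z_{d+2}^{-d/2}\,dz<\infty .
\]
So Fubini's theorem applies.

For $\e\le1$, the right side of \eqref{approx} is the convolution of $f_\eta$ with a nonnegative radial kernel on $\HH^{d+1}$. This kernel has mass one, is supported in a ball of radius $C\sqrt\e$, and is bounded by $C\e^{-(d+1)/2}$. The convolution thus tends to $f_\eta(y)$ at every Lebesgue point of $f_\eta$. By Lemma \ref{leaf}, this proves \eqref{inv}.

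The weight $y_{d+2}^{m-1}$ in \eqref{fol} changes by a bounded factor on balls of bounded radius. Hence the convolution operators are uniformly bounded on $L^p(\hn)$. They converge to the identity on compactly supported continuous functions, and so on all of $L^p(\hn)$.

If $f\in C_\mu(\hn)$ with $\mu>d/2$, then every $f_\eta$ belongs to $\mathcal L_d(\HH^{d+1})$ and $f$ is uniformly continuous. So the convergence is uniform.

Finally, the function \eqref{fstar} lies in $C_{d/2}(\hn)$ and in $L^p(\hn)$ for all $p\ge2(n-1)/d$, and its integral over every $d$-horosphere diverges.
\end{proof}

For even $d$ the function $\phi_d$ has compact support. Formula \eqref{inv} is then local: it uses only horospheres of $\Sigma$ that pass arbitrarily close to $x$.

\section{Conclusion}

Theorems \ref{global} and \ref{local} decide the global and the local $L^p\to L^q$ boundedness of the $d$-horospherical transform for all $n$, $d$, $p$, and $q$. Theorem \ref{inversion} solves Problem 2 of \cite{BR} on a class that contains all functions covered by the inversion theorems of that paper. The following questions are not addressed here.

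\noindent{\bf Problem 1.} Find the best constants at $V_1$ and $V_2$, and decide whether they are attained.

\noindent{\bf Problem 2.} Describe the range of the restricted transform $f\mapsto\hat f|_\Sigma$.

\end{document}
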